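# A short proof that Krichever's genus is the universal SU-rigid genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short and complete proof of the theorem stated by Buchstaber, Panov and Ray that Krichever's elliptic genus is universal among genera rigid on $SU$-manifolds. The main observation is that the rigidity equation of one torus action on $\mathbb{CP}^3$ is already the defining equation of Buchstaber's formal group law, over any ring. Krichever's rigidity theorem and the localisation formula are proved, not quoted.

## 1. The theorem

Let $\Omega$ be the complex cobordism ring. A *genus* is a homomorphism $\varphi:\Omega\to A$ of commutative rings. By Quillen's theorem, genera correspond bijectively to formal group laws $x\oplus y$ over $A$. Over $A\otimes\mathbb Q$ there is a unique *exponential* $f(t)=t+f_1t^2+f_2t^3+\cdots$ with $f(u+v)=f(u)\oplus f(v)$.

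Let $T=T^k$ be a torus. A *stably complex $T$-manifold* is a closed smooth $T$-manifold $M$ with an invariant complex structure on $\xi=TM\oplus\mathbb R^r$, where $T$ acts trivially on $\mathbb R^r$. As in [1, 3], it is an *$SU$-manifold* if $c_1(\xi)=0$ in $H^2(M;\mathbb Z)$. Fixed points need not be isolated.

The *universal toric genus* $\Phi(M)\in\Omega[[x_1,\dots,x_k]]$ is the image of $1$ under the cobordism Gysin map of $ET\times_TM\to BT$. Here $x_i$ is the cobordism Euler class of the $i$-th coordinate character. A genus $\varphi$ is *rigid on $M$* if the series $\varphi\Phi(M)$ is constant.

Krichever's genus has two descriptions in [1]. We treat both.

**Algebraic description.** The genus $kv:\Omega\to R_*$ classifies Buchstaber's formal group law. A genus factors through $kv$ exactly when

$$(x\oplus y)\bigl(x\,w(y)-y\,w(x)\bigr)=x^2h(y)-y^2h(x)\quad\text{for some }w,h\in1+xA[[x]].\tag{1}$$

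This is a rewriting of the definition in [1]; see §6.

**Analytic description.** Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice $\Lambda\subset\mathbb C$. For $z\notin\Lambda$ and $\alpha\in\mathbb C$, Krichever's exponential is $f_{\rm Kr}=1/F$, where

$$F(t)=\frac{\sigma(z-t)}{\sigma(z)\sigma(t)}\,e^{bt},\qquad b=\zeta(z)-\alpha.\tag{2}$$

Taylor's formula gives

$$\begin{aligned}\log\frac{f_{\rm Kr}(t)}t&=\alpha t+\log\frac{\sigma(t)}t+\sum_{j\ge2}\wp^{(j-2)}(z)\frac{(-t)^j}{j!}\\&=\alpha t+\frac{\wp}{2}t^2-\frac{\wp'}6t^3+\Bigl(\frac{\wp^2}4-\frac{g_2}{40}\Bigr)t^4+\cdots,\end{aligned}\tag{3}$$

where $\wp=\wp(z)$ and $\wp'=\wp'(z)$. Using $\wp''=6\wp^2-g_2/2$ and $g_3=4\wp^3-g_2\wp-\wp'^2$, we regard $f_{\rm Kr}$ as a series over the polynomial ring $\mathcal K=\mathbb Q[\alpha,\wp,\wp',g_2]$.

**The test manifold.** Let $T^2$ act on $\mathbb{CP}^3$ by $\operatorname{diag}(1,1,\lambda,\mu^{-1})$. The bundle $T\mathbb{CP}^3\oplus\mathbb C=\mathcal O(1)\otimes\mathbb C^4$ is a sum of four equivariant line bundles. Conjugate the complex structures of the second and fourth. This keeps the orientation and makes $c_1=0$. Call the resulting $SU$-manifold $X$.

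**Theorem.** *Consider the following conditions on a genus $\varphi:\Omega\to A$.*

- **(K)** *Its exponential is the image of $f_{\rm Kr}$ under a homomorphism $\mathcal K\to A\otimes\mathbb Q$.*
- **(R)** *It is rigid on every $SU$-manifold with a torus action.*
- **(X)** *It is rigid on $X$.*
- **(B)** *It satisfies (1), that is, it factors through $kv$.*

*For every $A$ we have (R) ⇒ (X) ⇒ (B). If $A$ has no additive torsion, all four conditions are equivalent. The factorisations in (K) and (B) are unique.*

This contains [1, Theorem 6.23]. The rigidity assertion there is rational: [1, §3.3] identifies rigidity of a genus with that of its rationalisation. We show in §6 that the restriction on torsion cannot be dropped.

### Previous proofs

*Universality.* The argument in [1] uses rigidity on $S^6$ and the Braden–Buchstaber solution of a functional equation [4]. It is incomplete, because every odd $f$ gives a genus rigid on $S^6$. Buchstaber and Panov proved the case $\varphi(S^6)\ne0$ and posed the general case as a problem [2, Theorem 9.7.13, Problem 9.7.14]. Chernykh [3] settled it for $\mathbb Q$-algebras by adding a 10-dimensional quasitoric manifold. Its rigidity equation has twelve terms and five variables, and is analysed by iterated limits.

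Rational universality can also be deduced from the work of Höhn [5, Satz 2.4.3] and Totaro [6, Theorem 4.1]. They describe the kernel of the elliptic genus using twisted projective bundles. That route needs the passage from rigidity to fibre multiplicativity, and the construction of cobordism generators by characteristic number calculations.

*Rigidity.* The implication (K) ⇒ (R) is due to Krichever [7] and Höhn [5], following Bott–Taubes [8] and Hirzebruch [9]. Liu's method [10] uses the equivariant index theorem and modular transformations. Rosu [11] gave a cohomological proof in the spin case.

*The formal group law.* The equivalence of (K) and (B) is due to Buchstaber [12].

### What is new

We prove the single cycle (K) ⇒ (R) ⇒ (X) ⇒ (B) ⇒ (K), assuming none of the results above.

The main new step is the identity (8), obtained by adding three fixed-point contributions. It gives (X) ⇒ (B) at once, with no case distinction, no functional equation to solve and no cobordism generators. It also extends universality to arbitrary rings. The manifold $X$ itself is Höhn's $\widetilde{\mathbb{CP}}_{2,2}$, the fibre that occurs in Totaro's flops.

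The proof of rigidity keeps the known idea of passing to fixed sets of finite subgroups [7, 8, 9, 11]. We condense it into one identity, (7), which gives holomorphy and quasi-periodicity together. It uses no index theory or modularity.

Besides Quillen's theorem, we use only textbook facts: $\Omega$ is torsion-free, the Thom isomorphism, Hirzebruch's formula (4), equivariant embeddings in representations, and the basic theory of Weierstrass functions.

## 2. Localisation

Let $A$ be a $\mathbb Q$-algebra, and put $F=1/f$ and $Q(t)=tF(t)$. We use Borel cohomology with coefficients in $A$, completed with respect to degree. Integration $\int_M$ takes values in $A[[u_1,\dots,u_k]]$.

For a power series $G$ and a complex $T$-bundle $\xi$, write $G(\xi)$ for the product of $G$ over the equivariant Chern roots of $\xi$. Hirzebruch's formula for a fibre bundle, which is the Riemann–Roch formula from cobordism to cohomology [13], says that

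$$E_M(u_1,\dots,u_k):=\int_MQ(\xi)=\varphi\Phi(M)\big|_{x_i=f(u_i)}.\tag{4}$$

So $\varphi$ is rigid on $M$ if and only if $E_M$ is constant.

For a closed subgroup $\Gamma\subset T$, the $\Gamma$-fixed part of $\xi|_{M^\Gamma}$ is $TM^\Gamma\oplus\mathbb R^r$. The other eigenbundles make up the normal bundle. Thus $M^\Gamma$ is a stably complex $T$-manifold with complex normal bundle, and we orient it by this structure. The orientations that $M^T$ receives from $M$ and from $M^\Gamma$ agree, since both come from the $T$-fixed part of $\xi$. This accounts for all signs below.

The next lemma is classical (compare [14]).

**Lemma 1.** *Let $\nu$ be the normal bundle of $i:M^T\to M$. For every equivariant class $\theta$,*

$$\int_M\theta=\int_{M^T}\frac{i^*\theta}{e(\nu)}\tag{5}$$

*after inverting the nonzero integral linear forms in the $u_i$.*

*Proof.* Embed $M$ equivariantly in a unitary representation $W=W^T\oplus V$. The projection $M\to V$ vanishes exactly on $M^T$. So the Euler class $e(V)$, which is a product of nonzero linear forms, restricts to zero on $M\setminus M^T$. By the exact sequence of the pair and the Thom isomorphism, $e(V)=i_*\kappa$ for some class $\kappa$ on $M^T$. Hence $e(V)\int_M\theta=\int_{M^T}\kappa\,i^*\theta$. Restricting $e(V)=i_*\kappa$ to $M^T$ gives $e(V)=\kappa\,e(\nu)$, and (5) follows. ∎

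## 3. Rigidity: (K) ⇒ (R)

Since $A\subset A\otimes\mathbb Q$, it suffices to treat $f_{\rm Kr}$ over $\mathcal K$. We may assume that $M$ is connected. We make two further reductions.

First, we may take $T=S^1$. Restriction along the homomorphism $S^1\to T^k$ given by $n\in\mathbb Z^k$ substitutes $u_i=n_iu$, and a homogeneous polynomial that vanishes on $\mathbb Z^k$ is zero.

Second, we may take $A=\mathbb C$ and $F$ as in (2), with $z$ of infinite order in $\mathbb C/\Lambda$. Indeed, the coefficients of $E_M$ are polynomials in $(\alpha,\wp,\wp',g_2)$. By uniformisation, every point of $\mathbb C^4$ with $g_2^3\ne27g_3^2$ comes from some $(\alpha,\Lambda,z)$, and the points $z$ of infinite order are dense.

On a component $Z$ of $M^T$, the equivariant Chern roots of $\xi$ are $t_j+m_ju$. Here the $t_j$ are ordinary Chern roots and the integers $m_j$ are the weights. By (5), $E_M$ is the Laurent expansion at $0$ of

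$$E(u)=\sum_Z\int_Z\prod_{m_j=0}Q(t_j)\prod_{m_j\ne0}F(t_j+m_ju).\tag{6}$$

Expanding in the $t_j$ shows that $E$ is a polynomial in the functions $F^{(i)}(m_ju)$. So $E$ is meromorphic on $\mathbb C$.

Since $c_1(\xi)=0$, the Gysin sequence $H^0_T(M)\xrightarrow{\,u\,}H^2_T(M)\to H^2(M)$ gives $c_1^T(\xi)=su$ for some integer $s$. Hence $\sum_jm_j=s$ on every $Z$.

Recall that $\sigma(t+\omega)=\pm e^{\eta(\omega)(t+\omega/2)}\sigma(t)$ for $\omega\in\Lambda$, where $\eta:\Lambda\to\mathbb C$ is additive. Extend $\eta$ to an $\mathbb R$-linear map on $\mathbb C$, and define a character of $\mathbb C$ by

$$\chi(p)=e^{bp-z\eta(p)}.$$

Then $F(t+\omega)=\chi(\omega)F(t)$ for $\omega\in\Lambda$. So the normalised translate

$$F_q(t)=\chi(q)^{-1}F(t+q)$$

depends only on $q\in\mathbb C/\Lambda$. We have $F_0=F$, and $F_q$ is holomorphic at $t=0$ when $q\ne0$.

**Lemma 2.** *The function $E$ is entire, and $E(u+\omega)=\chi(\omega)^sE(u)$ for $\omega\in\Lambda$.*

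*Proof.* Fix $p\in\mathbb C$. Let $\Gamma\subset S^1$ be the subgroup of order $N$ if $p$ has finite order $N$ in $\mathbb C/\Lambda$, and let $\Gamma=S^1$ otherwise. Two weights $m,m'$ agree on $\Gamma$ exactly when $mp\equiv m'p\pmod\Lambda$.

Over $Y=M^\Gamma$ we may therefore write $\xi=\bigoplus_q\xi_q$, where $q$ runs over the multiples of $p$ in $\mathbb C/\Lambda$ and $\Gamma$ acts on $\xi_{mp}$ with weight $m$. We claim that, as Laurent series in $u$,

$$\chi(p)^{-s}E(p+u)=\int_YQ(\xi_0)\prod_{q\ne0}F_q(\xi_q).\tag{7}$$

Apply (5) to the right side, noting that $Y^T=M^T$. The normal bundle of $Z$ in $Y$ has the roots $t_j+m_ju$ with $m_j\ne0$ and $m_jp\in\Lambda$. Division by its Euler class changes $Q$ into $F=F_{m_jp}$ for exactly these roots. So the right side of (7) equals

$$\sum_Z\int_Z\prod_{m_j=0}Q(t_j)\prod_{m_j\ne0}F_{m_jp}(t_j+m_ju).$$

Now $F_{mp}(t+mu)=\chi(p)^{-m}F(t+m(p+u))$ and $\sum m_j=s$. Comparison with (6) proves (7).

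The right side of (7) is a power series in $u$, so $E$ has no pole at $p$. It depends only on $p$ modulo $\Lambda$, which gives the second assertion. ∎

By Lemma 2, the function

$$E(u)\,e^{-sbu}\,\frac{\sigma(u+sz)}{\sigma(u)}$$

is $\Lambda$-periodic, and its only possible singularity modulo $\Lambda$ is a simple pole at $0$. It is therefore constant. If $s=0$, this function is $E$. If $s\ne0$, it vanishes at $u=-sz\notin\Lambda$, so $E=0$. In both cases $E$ is constant, which proves (R). ∎

## 4. Universality: (R) ⇒ (X) ⇒ (B)

The first implication is trivial. For the second, consider the universal formal group law over $\Omega$. Write $\bar x$ for the formal inverse of $x$, and put

$$w_U(x)=\frac{\partial(x\oplus y)}{\partial y}\Big|_{y=0},\qquad h_U(x)=-\frac{x}{\bar x}.$$

Both series lie in $1+x\,\Omega[[x]]$.

**Proposition 3.** *The series $\Phi(X)\in\Omega[[x,y]]$ has zero constant term, and*

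$$x^2y^2\,(x\oplus y)\,\Phi(X)=x^2h_U(y)-y^2h_U(x)-(x\oplus y)\bigl(x\,w_U(y)-y\,w_U(x)\bigr).\tag{8}$$

*Proof.* Since $\Omega$ is torsion-free, we may work over $\Omega\otimes\mathbb Q$ and use (4), with $x=f(u)$ and $y=f(v)$.

Let $t=c_1^T(\mathcal O(1))$. The roots of $\mathcal O(1)\otimes\mathbb C^4$ are $t,\ t,\ t+u,\ t-v$. Conjugating the second and fourth gives

$$E_X=\int_{\mathbb{CP}^3}Q(t)\,Q(-t)\,Q(t+u)\,Q(v-t).$$

The orientation is the usual one, so we may apply (5) to $\mathbb{CP}^3$ with its usual complex structure. The fixed set consists of a line and two points. On the line, $t^2=0$, $\int t=1$ and $Q(t)Q(-t)=1$. The three contributions are as follows.

| Component | $e(\nu)$ | Contribution |
|---|---|---|
| the line | $(t+u)(t-v)$ | $-\int F(u+t)F(v-t)=F(u)F'(v)-F'(u)F(v)$ |
| the point where $t=-u$ | $-u^2(u+v)$ | $F(u)F(-u)F(u+v)$ |
| the point where $t=v$ | $v^2(u+v)$ | $-F(v)F(-v)F(u+v)$ |

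Their sum is

$$E_X=F(u)F'(v)-F'(u)F(v)+F(u+v)\bigl(F(u)F(-u)-F(v)F(-v)\bigr).\tag{9}$$

This is antisymmetric in $u$ and $v$, so its constant term is zero. Since $f'(u)=w_U(x)$ and $f(-u)=\bar x$, we have

$$F(u)=\frac1x,\quad F'(u)=-\frac{w_U(x)}{x^2},\quad F(u)F(-u)=-\frac{h_U(x)}{x^2},\quad F(u+v)=\frac1{x\oplus y}.$$

Substituting in (9) and multiplying by $x^2y^2(x\oplus y)$ gives (8). ∎

Now let $A$ be any commutative ring and let $\varphi$ be rigid on $X$. Then $\varphi\Phi(X)$ equals its constant term, which is zero. Applying $\varphi$ to (8) gives (1). ∎

(The equation $E_X=0$ is the classical addition formula for the function (2). The last term of (8) is also used in Bakuradze's algebraic study of Buchstaber's law [15].)

## 5. Closing the cycle: (B) ⇒ (K)

The following comparison of coefficients resembles the calculation modulo decomposables in [1, §6.2].

**Lemma 4.** *Over a $\mathbb Q$-algebra, a formal group law satisfying (1) is determined by $f_1,f_2,f_3,f_4$.*

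*Proof.* Write $w=\sum w_jx^j$ and $h=\sum h_jx^j$. The coefficients $w_1$ and $h_2$ cancel from (1), so set them to zero.

Suppose that two different triples $(f,w,h)$ satisfy (1) and have the same $f_1,\dots,f_4$. Let $n\ge1$ be the least index at which $(f_n,w_n,h_n)$ differ, and call the differences $(\delta,\beta,\gamma)$. The two group laws differ by $\delta\bigl((x+y)^{n+1}-x^{n+1}-y^{n+1}\bigr)$ plus terms of higher degree. Subtracting the two equations (1) gives, in degree $n+2$,

$$\delta\,(x-y)\bigl((x+y)^{n+1}-x^{n+1}-y^{n+1}\bigr)+\beta\,(x+y)(xy^n-x^ny)=\gamma\,(x^2y^n-x^ny^2).$$

If $n\le4$, then $\delta=0$ by hypothesis. If $n\ge5$, the coefficient of $x^3y^{n-1}$ gives

$$0=\delta\left[\binom{n+1}2-\binom{n+1}3\right]=\delta\,\binom{n+1}2\,\frac{4-n}3,$$

so again $\delta=0$.

Next, $\beta=0$: this is the normalisation if $n=1$, and follows from the coefficient of $xy^{n+1}$ if $n\ge2$. Finally, $\gamma=0$: this is the normalisation if $n=2$, and follows from the equation otherwise. This contradicts the choice of $n$. ∎

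Let $\varphi$ satisfy (B), with exponential $f$. By (3), exactly one homomorphism $\mathcal K\to A\otimes\mathbb Q$ takes $f_{\rm Kr}$ to a series $\tilde f\equiv f\pmod{t^6}$. The genus of $\tilde f$ satisfies (R) by §3, and hence (B) by §4. Lemma 4 gives $\tilde f=f$. This proves (K), with uniqueness, and closes the cycle. ∎

## 6. Comparison with the statements in [1]

**The ring $R_*$.** In [1, (6.6)], $R_*$ is the universal ring carrying a formal group law

$$x\oplus y=x\,c(y)+y\,c(x)-axy-\frac{d(x)-d(y)}{x\,c(y)-y\,c(x)}\,x^2y^2,\tag{10}$$

where $c=1+\sum_{j\ge2}c_jx^j$ and $d=\sum_{j\ge1}d_jx^j$. The denominator is $x-y$ times a unit, so it is not a zero divisor. Clearing it turns (10) into (1), with

$$w=c,\qquad h=c^2-axc+x^2d.$$

Conversely, given (1), put $c=w-w_1x$ and $a=-h_1$. Change the irrelevant coefficient $h_2$ so that $h-c^2+axc$ is divisible by $x^3$. This defines $d$, and (10) holds.

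The coefficient of $y$ in (10) is $c(x)-ax$. So the group law determines $a$ and $c$, and then $d$. Thus (1) holds exactly when $\varphi$ factors through $kv$, and the factorisation is unique.

**The restriction on torsion is necessary.** Let $A=\mathbb F_2[\varepsilon]/(\varepsilon^2)$, and take the additive law in the coordinate $t+\varepsilon t^7$:

$$x\oplus y=x+y+\varepsilon\sum_{i=1}^6x^iy^{7-i}.$$

Its genus $\varphi$ sends $w_U$ to $w=1+\varepsilon x^6$, and

$$(x\oplus y)\bigl(x\,w(y)-y\,w(x)\bigr)=x^2+y^2+\varepsilon(x^2y^6+x^6y^2).$$

So (1) holds with $h=w$. However, $x\oplus x=0$, so $\varphi$ sends $h_U$ to $1$. Then (8) gives $\varphi\Phi(X)=\varepsilon(x+y)^3\ne0$.

Thus (B) does not imply (X) over arbitrary rings, and the rigidity of $kv$ holds only modulo the torsion of $R_*$. For the structure of $R_*$, see [16].

**The universal localisation formula.** Suppose $M$ is any stably complex $T$-manifold with isolated fixed points $p$, with weight vectors $m_j(p)$. The orientation that §2 gives to the point $p$ is the sign $\varsigma(p)$ of [1]. The cobordism Euler class of the character $m$ is $[m](x)=f(m\cdot u)$. So (4) and (5), applied to the inclusion $\Omega\subset\Omega\otimes\mathbb Q$, give

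$$\Phi(M)=\sum_p\varsigma(p)\prod_j\frac1{[m_j(p)](x)}.$$

This is [1, Corollary 4.9]. The version for bundles [1, Theorem 4.6] follows by applying it to the fibre over each fixed point of the base, since Gysin maps commute with restriction of the base.
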